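\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\TW}{\mathsf{TW}_2}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Batch latency for a tandem of exponential queues with arbitrary rates: all limit laws and sharp rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time $L(m,n)$ needed by a batch of $n$ customers to pass through $m$ exponential queues in series that are initially in equilibrium. Apart from stability, nothing is assumed about $m$, $n$, the service rates or the arrival rate. We determine the variance of $L(m,n)$ up to absolute constants and find all of its possible limit laws. An explicit number $D>1$ governs the phase transitions: the fluctuations are Tracy--Widom if and only if $D\to\infty$, and normal if and only if $D\to1$. We also determine the Kolmogorov distance to each of these two laws up to absolute constants. The results hold for last passage percolation with arbitrary exponential rates $a_i+b_j$, and hence for complex Wishart matrices with arbitrary covariance.
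\end{abstract}

\section{Introduction}

Suppose that a batch of $n$ customers joins the first of $m$ exponential queues in series. Baik and Nadakuditi \cite{BN} showed that the latency of the batch undergoes a phase transition. Its fluctuations are Tracy--Widom, of order $m^{1/3}$, when a certain threshold lies above the arrival rate and below all service rates. They are normal, of order $m^{1/2}$, when the arrival rate or one isolated service rate is on the other side of the threshold. Their theorem requires that $m/n$ have a positive finite limit, that the empirical distribution of the service rates converge, and that the rates stay away from the threshold. It gives no error estimate.

In this paper we remove all of these assumptions. We attach to each system a point $\omega$ of a compact space $\Omega$ which determines the law of the normalized latency, and we prove that this law extends continuously to the whole of $\Omega$. This gives the order of the variance for every system and the complete list of limit laws. We then find the exact order of the distance to the Tracy--Widom law and to the normal law, again for every system. In particular, the sufficient conditions of \cite{BN}, and those known for complex Wishart matrices, are replaced by necessary and sufficient ones.

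Section~\ref{sec:main} states the results and compares them with earlier work, and Section~\ref{sec:ex} gives examples. The proofs are in Sections~\ref{sec:pf1}--\ref{sec:pf3}. The standard facts that we use are listed in the Appendix.

\section{Main results}\label{sec:main}

In the statements of this section, $c$, $C$ and the constants implied by $O(\cdot)$ are positive and absolute.

\subsection{Problem}

There are $m$ first-in first-out queues in series, with unlimited buffers and exponential service rates $\mu_1,\dots,\mu_m$. They are in equilibrium under a Poisson input of rate $\alpha$, where $0\le\alpha<\mu_{\min}:=\min_i\mu_i$. One arriving customer is replaced by a batch of $n$ customers, and $L=L(m,n)$ is the time until the whole batch has left the last queue. When $\alpha=0$ the queues start empty.

We work with a more general model. Let $a_1,\dots,a_m,b_1,\dots,b_n$ be real numbers with $a_i+b_j>0$, let $w(i,j)$ be independent exponential variables of rate $a_i+b_j$, and set
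\[
L=\max_\pi\sum_{(i,j)\in\pi}w(i,j),
\]
where $\pi$ ranges over the up/right paths from $(1,1)$ to $(m,n)$. We call this a \emph{solvable model}. By \cite[Section 4]{BN}, the latency has the law of $L$ for
\[
a_i=\mu_i,\qquad b_1=-\alpha,\qquad b_2=\dots=b_n=0 .
\]
By \cite{BP}, $L$ also has the law of the largest eigenvalue of $YY^*$, where the entries $Y_{ij}$ are independent centered complex normal variables of variance $1/(a_i+b_j)$.

The function
\[
l(z)=\sum_{i=1}^m\frac1{a_i-z}+\sum_{j=1}^n\frac1{b_j+z},\qquad -\min_jb_j<z<\min_ia_i,
\]
is strictly convex and tends to $\infty$ at both endpoints. Let $\lambda$ be its minimizer, and put
\[
\sigma=\Big(\frac{l''(\lambda)}2\Big)^{1/3},\qquad X=\frac{L-l(\lambda)}\sigma,\qquad
x_i=\frac1{\sigma(a_i-\lambda)},\qquad y_j=\frac1{\sigma(b_j+\lambda)} .
\]
Arrange each of $x=(x_i)$ and $y=(y_j)$ in nonincreasing order and continue it by zeros. We call $\omega=(x,y)$ the \emph{point of the model}. By the definitions of $\lambda$ and $\sigma$,
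\begin{equation}\label{eq:bal}
\sum x_i^2=\sum y_j^2,\qquad \sum x_i^3+\sum y_j^3=1 .
\end{equation}

\subsection{Exact distribution}

Let $\Omega$ be the set of pairs $\omega=(x,y)$ of nonincreasing nonnegative sequences such that
\[
\kappa:=1-\sum x_i^3-\sum y_j^3\ge0 .
\]
It is compact and metrizable under coordinatewise convergence. Write $\omega^*=(y,x)$. With $E(z)=(1-z)e^{z+z^2/2}$, define
\begin{equation}\label{eq:fA}
f_\omega(u)=e^{\kappa u^3/3}\,\frac{\prod_jE(-y_ju)}{\prod_iE(x_iu)},\qquad
A_\omega(t)=\frac1{2\pi\ii}\int f_\omega(u)e^{-tu}\,du\quad(t>s_*).
\end{equation}
Here $s_*=s_*(\omega)$ equals $-\sum x_i-\sum y_j$ if this is finite, $\kappa=0$ and $\sum x_i^2=\sum y_j^2$. In all other cases $s_*=-\infty$. The contour runs from $e^{-\ii\pi/4}\infty$ to $e^{\ii\pi/4}\infty$ with the poles on its right, and is specified in Section~\ref{sec:contour}. Set $F_\omega(s)=0$ for $s\le s_*$, and for $s>s_*$ set
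\begin{equation}\label{eq:F}
F_\omega(s)=\det(1-K_\omega)_{L^2(s,\infty)},\qquad
K_\omega(\xi,\eta)=\int_0^\infty A_\omega(\xi+t)A_{\omega^*}(\eta+t)\,dt .
\end{equation}
At $\omega=0$ the function $A_\omega$ is the Airy function, so $F_\omega$ is the Tracy--Widom distribution function $F_2$.

\begin{thm}[Exact distribution]\label{th:exact}
\leavevmode
\begin{enumerate}[(a)]
\item If $\omega$ is the point of a solvable model, then $\Prob\{X\le s\}=F_\omega(s)$ for all $s\in\R$.
\item For every $\omega\in\Omega$, $F_\omega=F_{\omega^*}$ is a continuous distribution function. The map $\omega\mapsto F_\omega$ is continuous on $\Omega$ in the supremum norm.
\item $F_\omega(-s)+1-F_\omega(s)\le Ce^{-cs}$ for all $\omega\in\Omega$ and $s\ge0$.
\end{enumerate}
\end{thm}

Part (a) is a rewriting of a known formula. The new content is in (b) and (c).

\subsection{Asymptotic result I. Leading order}

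\begin{thm}[Leading order and variance]\label{th:lead}
Every solvable model satisfies
\[
|\E L-l(\lambda)|\le C\sigma,\qquad c\,\sigma^2\le\Var L\le C\sigma^2 .
\]
Along any sequence of solvable models, $L/l(\lambda)\to1$ in probability if and only if $\sigma/l(\lambda)\to0$.
\end{thm}

\subsection{Asymptotic result II. Second order}

The distribution functions $G(ps+p')$, with $p>0$ and $p'\in\R$, are said to be \emph{of the type of} $G$. A \emph{limit law} is a nondegenerate limit in distribution of $p_kL_k+p_k'$, for some sequence of models and some constants $p_k>0$, $p_k'\in\R$. Let $\Omega_Q$ consist of the points of $\Omega$ with $y_2=0$, together with those for which
\begin{equation}\label{eq:OQ}
\kappa=0,\qquad\sum x_i^2\le\sum y_j^2,\qquad y_2=\dots=y_n>y_{n+1}=0\ \text{ for some }n\ge2 .
\end{equation}

\begin{thm}[All limit laws]\label{th:all}
\leavevmode
\begin{enumerate}[(a)]
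\item If the points of a sequence of solvable models converge to $\omega$, then $X$ converges to $F_\omega$ in distribution and with all moments. Every sequence of models has such a subsequence.
\item The limit laws of solvable models are exactly the laws of the type of $F_\omega$, $\omega\in\Omega$.
\item The limit laws of the batch latency are exactly the laws of the type of $F_\omega$, $\omega\in\Omega_Q$.
\end{enumerate}
\end{thm}

\subsection{Asymptotic result III. Phase transitions and rates of convergence}

For $\omega\in\Omega$ put
\[
D=\frac1{\max(x_1,y_1)},\qquad \eps=1-D^{-3},\qquad \rho=\sum x_i^5+\sum y_j^5,\qquad q=\sum x_i^4-\sum y_j^4 .
\]
Then $D^{-5}\le\rho\le D^{-2}$, and $q^2\le\rho$ by the Cauchy--Schwarz inequality. For the tandem of queues,
\[
l(z)=\sum_{i=1}^m\frac1{\mu_i-z}+\frac1{z-\alpha}+\frac{n-1}z,\qquad
D=\sigma\min(\mu_{\min}-\lambda,\ \lambda-\alpha),\qquad \rho=\frac{l^{(4)}(\lambda)}{24\,\sigma^5}.
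\]
Let $\Phi$ be the standard normal distribution function, and let
\[
d(L,G)=\inf_{p>0,\ p'\in\R}\ \sup_{s\in\R}\big|\Prob\{L\le s\}-G(ps+p')\big|
\]
be the Kolmogorov distance to $G$ under the best centering and scaling.

\begin{thm}[Sharp rates]\label{th:rate}
Every solvable model satisfies
\begin{enumerate}[(a)]
\item $c\rho\le d(L,F_2)\le\sup_s|\Prob\{X\le s\}-F_2(s)|\le C\rho$,
\item $c\eps\le d(L,\Phi)\le\sup_s|\Prob\{X\le s\}-\Phi(s+2)|\le C\eps$.
\end{enumerate}
\end{thm}

Since $F_2$ and $\Phi$ are continuous, the following is immediate.

\begin{cor}[Phase transitions]
Along any sequence of solvable models, $L$ can be centered and scaled to converge to $\TW$ if and only if $D\to\infty$. It can be centered and scaled to converge to $\mathcal N(0,1)$ if and only if $D\to1$.
\end{cor}

The proof of Theorem~\ref{th:rate} uses the first correction terms.

\begin{prop}\label{pr:edge}
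Uniformly in $\omega\in\Omega$ and $s\in\R$,
\begin{enumerate}[(a)]
\item $F_\omega(s)=F_2(s)+\big(\frac{q^2}4-\frac\rho5\big)s^2F_2'(s)+\big(\frac{q^2}8-\frac\rho5\big)F_2''(s)+O(\rho^{7/6})$,
\item $F_\omega(s)=\Phi(s+2)-\frac\eps3s^2\Phi'(s+2)+O(\eps^{5/4})$.
\end{enumerate}
\end{prop}

\begin{rmk}
Proposition~\ref{pr:id} identifies the points $\omega$ for which $F_\omega$ is of Tracy--Widom or normal type. We do not prove that a general $F_\omega$ determines the pair $\{\omega,\omega^*\}$. For the other limit laws, Theorem~\ref{th:all}(a) is therefore only claimed as a sufficient condition.
\end{rmk}

\subsection{Related results from random matrix theory and percolation}

The closest earlier results are the following.
\begin{enumerate}[(1)]
\item The Tracy--Widom limit for equal rates is due to Johansson \cite{Jo00}. For unequal rates it was proved in \cite{EK07,On,BN,HHN} when $m$ and $n$ are comparable and $\lambda$ stays away from the poles of $l$, so that $D$ is of order $m^{1/3}$. See \cite{Em} for related results on random rates, and \cite{LS} for real matrices with non-Gaussian entries.
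\item Finitely many critical or supercritical rates are treated in \cite{BBP,BP}. Airy kernels with infinitely many summable parameters were proposed in \cite{BP}, and the corresponding processes were constructed by Dimitrov \cite{Di}.
\item Johansson \cite{Jo08} found the limiting kernels for $a_i=b_i=i^\beta$, $0<\beta\le1$. For $\beta\le\frac13$ he obtained the Airy kernel, and for $\beta>\frac13$ kernels built from canonical products, of the form \eqref{eq:fA}--\eqref{eq:F}. The factors $E$, and their monotonicity on the rays of angle $\pm\pi/4$, come from that paper.
\item Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} identified $l(\lambda)$ as the centering for general $a_i,b_j$. They proved concentration bounds, and almost sure first order asymptotics under a mild condition on the smallest rate.
\item For equal rates, the upper bound $O(n^{-2/3})$ is due to El Karoui \cite{EK06}, and correction terms were found by Choup \cite{Ch} and Bornemann \cite{Bo}. Proposition~\ref{pr:edge}(a) extends the first correction term of \cite{Bo} to arbitrary rates. Slower rates of convergence, for matrices with more general entries, are in \cite{Wa,SX}.
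\end{enumerate}
The space $\Omega$ and the measure $\nu_\omega$ below are modelled on the Thoma simplex and the Thoma measures; see \cite{KOO}. To our knowledge, the uniform variance bounds, the classification of limit laws, the necessary and sufficient conditions and the two-sided error bounds are new, even for Wishart matrices ($\alpha=0$).

\section{Examples and discussions}\label{sec:ex}

In this section the implied constants may depend on the fixed parameters of the example.

\begin{example}[The three cases of \cite{BN}]
Let $l_m(z)=\sum_i(\mu_i-z)^{-1}+n/z$, with minimizer $\lambda_m$ in $(0,\mu_{\min})$, and make the assumptions of \cite{BN}. If $\lambda_m$ stays inside $(\alpha,\mu_{\min})$ and away from its endpoints, then $\lambda=\lambda_m+O(1/m)$. Hence $l(\lambda)=l_m(\lambda_m)+O(1)$, $\sigma^3\sim l_m''(\lambda_m)/2\asymp m$ and $\rho\asymp m^{-2/3}$. This is their Tracy--Widom limit.

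If $\limsup\lambda_m<\alpha$, the equation $l'(\lambda)=0$ gives $(\lambda-\alpha)^{-2}\sim l_m'(\alpha)\asymp m$. Hence $\sigma\sim l_m'(\alpha)^{1/2}$, $l(\lambda)-2\sigma=l_m(\alpha)+O(1)$ and $\eps\asymp m^{-1/2}$. This is their normal limit. The case of one slow server is the same with $\mu_{\min}$ in place of $\alpha$. Thus the best possible errors in the three cases are of exact order $m^{-2/3}$, $m^{-1/2}$ and $m^{-1/2}$.
\end{example}

\begin{example}[Many slow servers]
Let $m/n\to\gamma\in(0,\infty)$. Suppose that $r$ servers have rate $\mu'$ and the others have rate $\mu$, where $1\le r=o(m)$ and $\alpha<\mu'<\mu/(1+\sqrt\gamma)$. Then $l'(\lambda)=0$ gives $\mu'-\lambda\asymp(r/m)^{1/2}$, so
\[
\Var L\asymp m\,r^{-1/3},\qquad d(L,F_2)\asymp r^{-2/3}.
\]
The Tracy--Widom law returns as soon as $r\to\infty$, however slowly. P\'ech\'e \cite{Pe} found the analogous limit for the deformed Gaussian unitary ensemble.
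\end{example}

\begin{example}[Intermediate exponents]
Let $2<\beta<3$, $\alpha=0$, $\mu_i=1+(\frac{i-1}m)^{1/\beta}$ and $n=\lfloor\frac{\beta}{\beta-2}m\rfloor$. We have $\sum_{i<m}i^{-2/\beta}=\frac\beta{\beta-2}m^{1-2/\beta}+\zeta(2/\beta)+o(1)$. Hence, for $v>0$,
\[
m^{-2/\beta}\,l'(1-vm^{-1/\beta})\to v^{-2}+\zeta(2/\beta)+\sum_{i\ge1}\big((v+i^{1/\beta})^{-2}-i^{-2/\beta}\big).
\]
The limit decreases strictly from $+\infty$ to $-\infty$. If $v_0$ is its zero, then $m^{1/\beta}(1-\lambda)\to v_0$. So $\sigma\asymp m^{1/\beta}$, and $X$ converges to $F_\omega$ with $y=0$, $\kappa=0$ and $x_i$ proportional to $(v_0+(i-1)^{1/\beta})^{-1}$. This gives every fluctuation exponent between $\frac13$ and $\frac12$, with a limit that is neither Tracy--Widom nor normal.
\end{example}

\section{Proof of Theorem~\ref{th:exact}}\label{sec:pf1}

\subsection{The parameter space}

Let $\Omega_0$ be the set of points that have finitely many nonzero entries and satisfy \eqref{eq:bal}. These are exactly the points of solvable models. Indeed, $\omega\in\Omega_0$ is the point of the model with $a_i=1/x_i$ and $b_j=1/y_j$ (nonzero entries only), for which $\lambda=0$ and $\sigma=1$. We call it the \emph{standard model} of $\omega$. To \emph{normalize} a pair of sequences means to sort them and to multiply them by the common factor which makes the sum of all cubes equal to $1$.

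\begin{lem}\label{lem:dense}
$\Omega_0$ is dense in $\Omega$. So is the set of points of models with $m=n$, distinct $a_i$ and distinct $b_j$.
\end{lem}

\begin{proof}
Given $\omega$ and $k$, keep the first $k$ entries of $x$ and of $y$. Put
\[
\kappa_k=1+\tfrac1k-\sum_{i\le k}(x_i^3+y_i^3)>0,\qquad d_k=\sum_{i\le k}(x_i^2-y_i^2).
\]
For large $N$, append to $x$ $N$ equal entries with square $(\frac{\kappa_k}{2N})^{2/3}-\frac{d_k}{2N}$, and to $y$ $N$ equal entries with square $(\frac{\kappa_k}{2N})^{2/3}+\frac{d_k}{2N}$. The two sums of squares now agree. As $N\to\infty$, the new entries tend to $0$ and the sum of their cubes tends to $\kappa_k$. Normalize, and let $N\to\infty$ and then $k\to\infty$.

For the second claim, start from a point of $\Omega_0$. Append small entries to the shorter sequence and perturb the entries to make them distinct. Then multiply $y$ by a factor near $1$ to equalize the sums of squares, and normalize.
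\end{proof}

Define a probability measure on $[-1,1]$ by
\[
\nu_\omega=\kappa\delta_0+\sum x_i^3\delta_{x_i}+\sum y_j^3\delta_{-y_j}.
\]
For $k\ge1$ its $k$th moment is $\sum x_i^{k+3}+(-1)^k\sum y_j^{k+3}$. In particular its first two moments are $q$ and $\rho$. These series converge uniformly on $\Omega$ because $x_i,y_i\le i^{-1/3}$, so $\nu_\omega$ is weakly continuous in $\omega$. From $E'(z)/E(z)=-z^2/(1-z)$ we get
\begin{equation}\label{eq:logder}
\frac{f_\omega'(u)}{f_\omega(u)}=\int\frac{u^2}{1-tu}\,\nu_\omega(dt),\qquad f_\omega(0)=1,\qquad f_{\omega^*}(u)=\frac1{f_\omega(-u)} .
\end{equation}
Hence $f_\omega(u)$ is jointly continuous in $\omega\in\Omega$ and $u\notin(-\infty,-1]\cup[1,\infty)$.

\subsection{Contours}\label{sec:contour}

For $h\in\R$, let $\Gamma_h$ be the following contour, oriented upward and symmetric about the real axis. Its upper half is the segment from $\frac12$ to $h+(2|h|+1)e^{\ii\pi/4}$, followed by the rest of the ray $h+re^{\ii\pi/4}$. It lies in $\re u\ge\frac12$. Put
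\[
T_h(\omega)=\int\frac{1+ht}{t^2}\,\nu_\omega(dt)\in(-\infty,\infty],
\]
where the integrand is $+\infty$ at $t=0$. Then $T_0\ge1$ and $T_{-h}(\omega^*)=T_h(\omega)$. If $T_0=\infty$, then every $T_h$ is infinite. Otherwise $\kappa=0$ and $T_h=\sum x_i+\sum y_j+h(\sum x_i^2-\sum y_j^2)$. In both cases $s_*=-\sup_hT_h$. In \eqref{eq:fA} we integrate over any $\Gamma_h$ with $t>-T_h(\omega)$. The next lemma justifies this.

\begin{lem}\label{lem:A}
For $t>s_*(\omega)$ the integral $A_\omega(t)$ converges absolutely and does not depend on the choice of $h$. If $s_0>s_*(\omega)$, then $s_0>s_*(\omega')$ for $\omega'$ near $\omega$, the function $e^{t/2}A_\omega(t)$ is bounded and continuous on $[s_0,\infty)$, and
\begin{equation}\label{eq:Acont}
\lim_{\omega'\to\omega}\ \sup_{t\ge s_0}e^{t/2}|A_{\omega'}(t)-A_\omega(t)|=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $u=h+re^{\ii\pi/4}$ with $r>0$, and let $\theta=\arg u$. Since $\re(e^{\ii\pi/4}u)=h/\sqrt2$,
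\begin{equation}\label{eq:k}
k_h(t,r):=-\sqrt2\,\re\frac{e^{\ii\pi/4}u^2}{1-tu}=\frac{ht-\sqrt2\cos(2\theta+\pi/4)}{|t-1/u|^2}.
\end{equation}
By \eqref{eq:logder}, the derivative of $\log|f_\omega(u)|$ along the ray, with respect to $\re u$, is $-\int k_h(t,r)\nu_\omega(dt)$.

Set $k_h(t,\infty)=(1+ht)/t^2$. Then $k_h$ is a continuous map of $[-1,1]\times[1,\infty]$ into $(-\infty,\infty]$. So $\int k_h(t,r)\nu_\omega(dt)$ is lower semicontinuous on $\Omega\times[1,\infty]$, being the supremum over $N$ of the continuous functions $\int\min(k_h,N)\,d\nu_\omega$. Its value at $r=\infty$ is $T_h(\omega)$. Hence for each $T<T_h(\omega)$ there are a neighborhood $U$ of $\omega$ and a constant $C'$ such that
\begin{equation}\label{eq:decay}
T_h(\omega')>T,\qquad|f_{\omega'}(u)|\le C'e^{-T\re u}\qquad(\omega'\in U,\ u\in\Gamma_h).
\end{equation}
On the bounded part of $\Gamma_h$ we used the joint continuity of $f$.

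Take any $h$ with $s_0>-T_h(\omega)$, and take $T\in(-s_0,T_h(\omega))$. For $t\ge s_0$ and $u\in\Gamma_h$ we have $|e^{-tu}|\le e^{-s_0\re u}e^{-(t-s_0)/2}$. Dominated convergence now proves all the assertions for this fixed $h$.

It remains to compare different $h$. If $\omega\in\Omega_0$, then $T_h=-s_*$ for all $h$, and \eqref{eq:bal} gives
\begin{equation}\label{eq:rat}
f_\omega(u)=e^{s_*u}\,\frac{\prod_j(1+y_ju)}{\prod_i(1-x_iu)} .
\end{equation}
For $t>s_*$ the integral is then minus the sum of the residues, whatever $h$ is. Independence of $h$ extends to $\Omega$ by Lemma~\ref{lem:dense} and the continuity just proved.
\end{proof}

Let $H_s[A]$ be the operator on $L^2(0,\infty)$ with kernel $A(s+\xi+\eta)$. Its Hilbert--Schmidt norm is given by $\|H_s[A]\|_2^2=\int_0^\infty t|A(s+t)|^2dt$. After a translation, $K_\omega$ on $L^2(s,\infty)$ is $H_s[A_\omega]H_s[A_{\omega^*}]$. So it is of trace class, $F_\omega=F_{\omega^*}$, and its trace satisfies
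\begin{equation}\label{eq:tau}
\tau_\omega(s)=\int_s^\infty(t-s)A_\omega(t)A_{\omega^*}(t)\,dt,\qquad\tau_\omega''=A_\omega A_{\omega^*}.
\end{equation}
By Lemma~\ref{lem:A} and \eqref{eq:det}, $F_\omega(s)$ and $\tau_\omega(s)$ are jointly continuous on the open set $\{(\omega,s):s>s_*(\omega)\}$. Since $s_*\le-1$ and $\Omega$ is compact, we also have
\begin{equation}\label{eq:taubd}
|\tau_\omega(s)|\le Ce^{-s}\qquad(s\ge0,\ \omega\in\Omega).
\end{equation}

\subsection{Formula of the distribution function}

We use the following result of Johansson and Okounkov, in the form given in \cite[Theorem 3]{BP} and \cite[Section 6.1]{BN}.

\begin{prop}[\cite{Jo00,Ok,BP}]
Let $R(z)=\prod_j(b_j+z)/\prod_i(a_i-z)$. For $t>0$ we have $\Prob\{L\le t\}=\det(1-K)_{L^2(t,\infty)}$, where
\begin{equation}\label{eq:K}
K(\xi,\eta)=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{R(z)}{R(w)}\,\frac{e^{\eta w-\xi z}}{w-z}\,dz\,dw .
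\end{equation}
The contours are positively oriented. The $z$-contour encloses the $a_i$ and lies in $\re z>\lambda$, and the $w$-contour encloses the $-b_j$ and lies in $\re w<\lambda$.
\end{prop}

For a model, $s_*=-l(\lambda)/\sigma$, and \eqref{eq:rat} says that $R(\lambda+u/\sigma)=R(\lambda)f_\omega(u)e^{ul(\lambda)/\sigma}$. In \eqref{eq:K}, substitute $z=\lambda+u/\sigma$ and $w=\lambda-v/\sigma$, and write $1/(u+v)=\int_0^\infty e^{-t(u+v)}dt$. This gives
\[
\sigma K\big(l(\lambda)+\sigma\xi,\ l(\lambda)+\sigma\eta\big)=e^{\lambda\sigma(\eta-\xi)}K_\omega(\xi,\eta)\qquad(\xi,\eta>s_*).
\]
Scaling and conjugation do not change the Fredholm series, so (a) holds for $s>s_*$. It holds for $s\le s_*$ because $L>0$ almost surely.

\subsection{Continuity and log-concavity}

By (a) and Lemma~\ref{lem:dense}, every $F_\omega$ is nondecreasing with values in $[0,1]$. We check joint continuity at the remaining points $(\omega,s)$, where $s\le s_*(\omega)$ and so $s_*(\omega)$ is finite. In this case $x_1,y_1>0$.

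For a point of $\Omega_0$, the inequality $L\ge w(1,1)$ in the standard model gives
\begin{equation}\label{eq:end}
F_\omega(s)\le(x_1^{-1}+y_1^{-1})(s-s_*)\qquad(s>s_*).
\end{equation}
For a general $\omega$ with finite $s_*$, truncate $x$ and $y$ after $k$ terms, rescale $y$ to equalize the sums of squares, and normalize. The resulting $\omega_k\in\Omega_0$ satisfy $\omega_k\to\omega$ and $s_*(\omega_k)\to s_*(\omega)$, so \eqref{eq:end} holds for $\omega$ too. Now let $(\omega',s')\to(\omega,s)$ with $s\le s_*(\omega)$. By monotonicity, $\limsup F_{\omega'}(s')\le F_\omega(s_*+\eta)$ for each $\eta>0$, and this bound tends to $0$ with $\eta$. Hence $F_\omega(s)$ is continuous on $\Omega\times\R$.

The variable $L$ is a convex function of the weights, and the weights have a log-concave joint density. Marginals of log-concave functions are log-concave \cite{Pr}, so $t\mapsto\Prob\{L\le t\}$ is log-concave. By continuity, every $F_\omega$ is log-concave.

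\subsection{Comparison with the trace}

For Hermitian kernels the next estimate is standard; see \cite{HKPV}. Our kernels are not Hermitian in general, and we argue by counting sign changes.

\begin{lem}\label{lem:trace}
For all $\omega\in\Omega$ and $s\ge0$, we have $1-\tau_\omega(s)\le F_\omega(s)\le e^{-\tau_\omega(s)}$.
\end{lem}

\begin{proof}
By continuity and Lemma~\ref{lem:dense}, we may consider a standard model with $m=n$, distinct $a_i$ and distinct $b_j$. Then $K(\xi,\eta)=\sum_{i,j}M_{ij}e^{-a_i\xi-b_j\eta}$ for some matrix $M$. The determinant is $\prod(1-\beta)$ and the trace is $\sum\beta$, over the eigenvalues $\beta$ of $K$ on $L^2(t,\infty)$, where $t=l(\lambda)+s>0$. So it suffices to show that these eigenvalues lie in $[0,1]$.

First, $\int_0^\infty K(\xi,\eta)e^{-a_k\eta}d\eta=e^{-a_k\xi}$. Indeed, after integrating \eqref{eq:K} in $\eta$, the $w$-integrand is $1/(R(w)(a_k-w)(w-z))$. It is $O(w^{-2})$ at infinity, and its only pole outside the contour is $w=z$. What remains is $\frac1{2\pi\ii}\oint e^{-\xi z}(z-a_k)^{-1}dz$. In particular $M$ is invertible.

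Let $\beta\ne0,1$ be an eigenvalue. Its eigenfunction is the restriction of some $\varphi=\sum_ic_ie^{-a_i\xi}\ne0$. On $(0,\infty)$ we have $K(\mathbf 1_{(t,\infty)}\varphi)=\beta\varphi=\beta K\varphi$. As $M$ is invertible, the function
\[
\psi=(\mathbf 1_{(t,\infty)}-\beta)\varphi
\]
is orthogonal on $(0,\infty)$ to all $e^{-b_j\eta}$. The same is true of $\re(e^{\ii\theta}\psi)$ for every real $\theta$.

A nonzero real combination of $k$ distinct exponentials has at most $k-1$ real zeros, counted with multiplicity. Hence, for all but finitely many $\theta\in[0,2\pi)$, the function $\re(e^{\ii\theta}\psi)$ changes sign at least $n$ times. Otherwise some combination of the $e^{-b_j\eta}$ would change sign at exactly the same points, contradicting orthogonality.

Let $Z_-(\theta)$ and $Z_+(\theta)$ count the zeros of $\re(e^{\ii\theta}\varphi)$ in $(0,t)$ and in $(t,\infty)$. Let $J(\theta)$ be $1$ if $\re(e^{\ii\theta}\psi)$ changes sign at $t$, and $0$ otherwise. For almost every $\theta$,
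\begin{gather*}
n\le Z_-(\theta+\arg(-\beta))+Z_+(\theta+\arg(1-\beta))+J(\theta),\\
Z_-(\theta)+Z_+(\theta)\le n-1-\mathbf 1_{\{\varphi(t)=0\}} .
\end{gather*}
Averaging over $\theta$ shows that $\varphi(t)\ne0$ and that $J=1$ almost everywhere. Thus the nonzero complex numbers $-\beta\varphi(t)$ and $(1-\beta)\varphi(t)$ have opposite directions. This means $0<\beta<1$.
\end{proof}

\subsection{Tails}

By \eqref{eq:decay}, $f_\omega$ is integrable on $\Gamma_0$. For $\re v<\frac12$,
\[
\widehat A_\omega(v):=\int_0^\infty A_\omega(t)e^{tv}dt=\frac1{2\pi\ii}\int_{\Gamma_0}\frac{f_\omega(u)}{u-v}\,du .
\]
So $\widehat A_\omega$ continues meromorphically to $\C$. To the right of $\Gamma_0$ it equals $f_\omega(v)$ plus the same Cauchy integral. Therefore $\widehat A_\omega-f_\omega$ is analytic there, and
\begin{equation}\label{eq:lap}
(\widehat A_\omega-f_\omega)^{(k)}(\theta)\to0\qquad\text{as }\theta\to+\infty,\text{ for each }k\ge0 .
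\end{equation}

It follows that $A_\omega$ does not vanish identically on $(0,\infty)$. If it did, $f_\omega$ would have no poles and would tend to $0$ on the positive axis. But having no poles means $x=0$, and then $f_\omega\ge1$ on that axis by \eqref{eq:logder}. Both $A_\omega$ and $A_{\omega^*}$ are real analytic on $(0,\infty)$, by \eqref{eq:decay}. So by \eqref{eq:tau}, $\tau_\omega$ is not identically zero there. Lemma~\ref{lem:trace} shows that $\tau_\omega\ge0$, and then that $F_\omega\not\equiv1$.

Lemma~\ref{lem:trace} and \eqref{eq:taubd} give $1-F_\omega(s)\le Ce^{-s}$ for $s\ge0$. Hence for each $\omega$ there are $s_1<s_2$ with $0<F_\omega(s_1)<F_\omega(s_2)$. For $\omega'$ near $\omega$, the slope of the chord of $\log F_{\omega'}$ between $s_1$ and $s_2$ is at least some $c'>0$. Log-concavity then gives $F_{\omega'}(s)\le e^{-c'(s_1-s)}$ for $s\le s_1$. Finitely many such neighborhoods cover $\Omega$, which proves (c).

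In particular each $F_\omega$ is a continuous distribution function. Pointwise convergence of distribution functions to a continuous one is uniform, so (b) follows. \qed

\section{Proof of Theorems~\ref{th:lead} and~\ref{th:all}}\label{sec:pf2}

By Theorem~\ref{th:exact}(b) and (c), all moments of $F_\omega$ are continuous in $\omega$. Together with the compactness of $\Omega$, this proves Theorem~\ref{th:all}(a). The variance of $F_\omega$ is positive because $F_\omega$ is continuous. Compactness now gives the bounds of Theorem~\ref{th:lead}. Its last assertion holds because $L/l(\lambda)-1=X\sigma/l(\lambda)$, where $X$ is tight and has no subsequence tending to $0$ in probability.

By Theorem~\ref{th:all}(a) and the convergence of types theorem, the limit laws of any class of models are the laws of the type of $F_\omega$, with $\omega$ in the closure of the set of their points. So (b) follows from Lemma~\ref{lem:dense}.

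For (c), note that the points of tandems are the $\omega\in\Omega_0$ whose nonzero entries $y_2,\dots,y_n$ are equal. Indeed, such a point is obtained from $\lambda=1/y_n$, $\alpha=\lambda-1/y_1$ and $\mu_i=\lambda+1/x_i$. We show that the closure of this set is $\Omega_Q$.

Take a convergent sequence of such points. We may assume that $n\to\infty$ or that $n$ is constant. In the first case $y_2^3\le1/n\to0$. In the second, $\sum_{i>k}x_i^3\le k^{-1/3}\sum y_j^2\le k^{-1/3}n$, so the limit has $\kappa=0$. It has $\sum x_i^2\le\sum y_j^2$ by Fatou's lemma. In both cases the limit lies in $\Omega_Q$.

Conversely, if $y_2=0$, the first construction in the proof of Lemma~\ref{lem:dense} produces points of tandems. If \eqref{eq:OQ} holds, keep $y$, truncate $x$, append many equal entries to $x$ to equalize the sums of squares, and normalize. \qed

\section{Proof of Proposition~\ref{pr:edge} and Theorem~\ref{th:rate}}\label{sec:pf3}

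We write $A=A_\omega$ and $B=A_{\omega^*}$. The two parts of Proposition~\ref{pr:edge} need only be proved for small positive $\rho$ and $\eps$, respectively; the value $0$ follows by continuity. In both parts we use
\begin{equation}\label{eq:exp}
|e^{-tu}|\le e^{S|u|-t/2}\qquad(S>0,\ t\ge-S,\ \re u\ge\tfrac12).
\end{equation}

\subsection{Case (a): expansion at the Tracy--Widom point}

Put $S=(\log\frac1\rho)^{1/2}$ and $r_0=\rho^{-1/8}$. Note that $e^{CS^{3/2}}=\rho^{-o(1)}$. The support of $\nu_\omega$ lies in $[-\rho^{1/5},\rho^{1/5}]$. So $T_0\ge\rho^{-2/5}>S$, and we may use $\Gamma_0$ for all $t\ge-S$.

By \eqref{eq:k}, on this support $k_0(t,r)\ge(|t|+1/r)^{-2}\ge\frac14\min(r,r_0)^2$. Integrating from $u=0$ gives $|f_\omega(u)|\le e^{-r_0^2|u|/20}$ on the part of $\Gamma_0$ where $|u|\ge r_0$. The same bound holds for $|e^{u^3/3}|$. On the rest of $\Gamma_0$, \eqref{eq:logder} gives
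\[
\log f_\omega(u)-\frac{u^3}3=\frac{qu^4}4+\frac{\rho u^5}5+O(\rho^{6/5}|u|^6).
\]
This is bounded because $q^2\le\rho$. Hence
\[
f_\omega(u)=e^{u^3/3}\Big(1+\frac{qu^4}4+\frac{\rho u^5}5+\frac{q^2u^8}{32}+O(\rho^{6/5}|u|^{18})\Big)\qquad(u\in\Gamma_0,\ |u|\le r_0).
\]
Integrating with the help of \eqref{eq:exp}, we obtain for $t\ge-S$
\begin{equation}\label{eq:Aexp}
A(t)=\mathrm{Ai}(t)+\frac q4\mathrm{Ai}^{(4)}(t)-\frac\rho5\mathrm{Ai}^{(5)}(t)+\frac{q^2}{32}\mathrm{Ai}^{(8)}(t)+O\big(\rho^{6/5}e^{CS^{3/2}}e^{-t/2}\big).
\end{equation}
The same holds for $B$ with $-q$ in place of $q$.

Let $s\ge-S$ and $H_k=H_s[\mathrm{Ai}^{(k)}]$. By \eqref{eq:airy}, $\|H_0\|_2^2\le CS^{3/2}$ and $\|H_k\|_2\le CS^5$ for $k\le8$. The entire function
\[
Z(z_1,z_2)=\det\Big(1-\big(H_0+\tfrac{z_1}4H_4-\tfrac{z_2}5H_5+\tfrac{z_1^2}{32}H_8\big)\big(H_0-\tfrac{z_1}4H_4-\tfrac{z_2}5H_5+\tfrac{z_1^2}{32}H_8\big)\Big)
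\]
is even in $z_1$, since the two factors may be interchanged. By \eqref{eq:det} it is bounded by $e^{CS^{3/2}}$ for $|z_1|,|z_2|\le S^{-5}$. Also $F_\omega(s)=Z(q,\rho)+O(\rho^{7/6})$, by \eqref{eq:det} and \eqref{eq:Aexp}. Cauchy's estimates in the variables $z_1^2$ and $z_2$ give
\begin{equation}\label{eq:G}
F_\omega(s)=F_2(s)+q^2G_1(s)+\rho\,G_2(s)+O(\rho^{7/6})\qquad(s\ge-S),
\end{equation}
where $G_1$ and $G_2$ are the coefficients of $z_1^2$ and $z_2$ in $Z$.

We now compute these coefficients. Let $K_0$ be the Airy kernel, $P=\partial_\xi^4-\partial_\eta^4$ and $Q=\xi^2-\eta^2$. Up to multiples of $z_1^3$, $z_1z_2$ and $z_2^2$, the kernel in $Z$, translated to $(s,\infty)$, is
\begin{equation}\label{eq:ker}
K_0+\frac{z_1}4PK_0+\frac{z_1^2}{32}P^2K_0-\frac{z_2}5(\partial_\xi^5+\partial_\eta^5)K_0 .
\end{equation}
Write $[jk]=\mathrm{Ai}^{(j)}(\xi)\mathrm{Ai}^{(k)}(\eta)$ and $N=[01]-[10]$. Then $(\xi-\eta)K_0=N$ and $(\partial_\xi+\partial_\eta)K_0=-[00]$. The equation $\mathrm{Ai}''(\xi)=\xi\mathrm{Ai}(\xi)$ gives
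\begin{align*}
\Delta_1&:=(\xi^2\partial_\xi+\eta^2\partial_\eta+\xi+\eta)K_0=(\xi+\eta)[11]-(\xi^2+\xi\eta+\eta^2)[00],\\
\Delta_2&:=(\partial_\xi+\partial_\eta)^2K_0=-[01]-[10],\\
(\partial_\xi^3-\partial_\eta^3)N&=[31]+[13]-[40]-[04]=\Delta_1+\Delta_2+\xi\eta[00],\\
PN&=QN+4[11]-4(\xi+\eta)[00].
\end{align*}
Consequently
\begin{align*}
PK_0&=-[30]+[21]-[12]+[03]=(\xi+\eta)N=QK_0,\\
P^2K_0&=(\xi+\eta)PN+4(\partial_\xi^3-\partial_\eta^3)N=Q^2K_0+8\Delta_1+4\Delta_2,\\
(\partial_\xi^5+\partial_\eta^5)K_0&=-[40]+[31]-[22]+[13]-[04]=\Delta_1+\Delta_2 .
\end{align*}
All these kernels decay faster than exponentially. By Hadamard's inequality, the Taylor coefficients of $Z$ can be computed term by term in the Fredholm series. The terms are unchanged when the kernel is multiplied by $e^{-z_1Q/4}$. To the same order as before, this turns \eqref{eq:ker} into
\[
K_0+z_1^2\big(\tfrac14\Delta_1+\tfrac18\Delta_2\big)-\tfrac{z_2}5(\Delta_1+\Delta_2).
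\]

The derivative of $\det(1-K)_{L^2(s,\infty)}$ at $K=K_0$ in the direction $\Delta_1$ is $s^2F_2'(s)$. To see this, make the change of variables $\xi\mapsto\xi+t\xi^2$ in the determinant for $F_2(s+ts^2)$ and differentiate at $t=0+$. The derivative in the direction $\Delta_2$ is $F_2''(s)$. To see this, expand $F_2(s+t)=\det(1-K_0(\cdot+t,\cdot+t))_{L^2(s,\infty)}$ to second order. The first order perturbation $-t[00]$ has rank one, so it contributes no quadratic term. Thus
\[
G_1=\tfrac14s^2F_2'+\tfrac18F_2'',\qquad G_2=-\tfrac15(s^2F_2'+F_2'').
\]

This proves Proposition~\ref{pr:edge}(a) for $s\ge-S$. For $s\le-S$, the functions $F_2$, $G_1$ and $G_2$ are $O(\rho^2)$ by \eqref{eq:TW}, and $0\le F_\omega(s)\le F_\omega(-S)=O(\rho^{7/6})$ by \eqref{eq:G}. \qed

\subsection{Case (b): expansion at the normal point}

By symmetry we may assume $x_1^3=1-\eps$. Put $a=1/x_1$, $h=\log\frac1\eps$ and $S=h^{2/3}$, so that $e^{CS}=\eps^{-o(1)}$. The measure $\nu'=\nu_\omega-x_1^3\delta_{x_1}$ has mass $\eps$ and support in $[-\eps^{1/3},\eps^{1/3}]$. Hence $T_h(\omega)\ge h/2>S$. For $t\ge-S$ we may therefore use $\Gamma_h$ for $A(t)$ and $\Gamma_{-h}$ for $B(t)$. Write
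\[
f_\omega(u)=\frac{e^{\Psi(u)}}{E(x_1u)},\qquad f_{\omega^*}(v)=E(-x_1v)e^{-\Psi(-v)},\qquad
\Psi(u)=\int_0^u\!\!\int\frac{w^2}{1-tw}\,\nu'(dt)\,dw .
\]
For $|u|\le11h$ we have
\begin{equation}\label{eq:Psi}
\Psi(u)=\eps u^3/3+O(\eps^{4/3}h^4),
\end{equation}
and in particular $|\Psi|\le1$. On the rays $\pm h+re^{\ii\pi/4}$ with $r\ge10h$ we have $|\arg u-\pi/4|<0.08$. So the numerator of $k_{\pm h}$ in \eqref{eq:k} is positive for $|t|\le\eps^{1/3}$, and both $\re\Psi(u)$ and $-\re\Psi(-u)$ decrease in $r$. Hence both are at most $1$ on the whole of these rays and their conjugates.

Deform $\Gamma_h$ to the wedge $\{h+re^{\pm\ii\pi/4}:r\ge0\}$. This crosses only the pole $u=a$. On the wedge $\re u^2\ge h|u|$, so $|f_\omega(u)|\le Ce^{-h|u|/3}$. By \eqref{eq:exp},
\[
A(t)=c_0e^{-at}+O(\eps^3e^{-t/2})\quad(t\ge-S),\qquad c_0=ae^{\Psi(a)-3/2}.
\]
Deform $\Gamma_{-h}$ to the contour $V$ made of the segment $\re v=\frac12$, $|\im v|\le h+\frac12$, continued along the rays $-h+re^{\pm\ii\pi/4}$. On the segment $|f_{\omega^*}(v)|\le C|v|e^{-(\im v)^2/3}$. On the rays $\re v^2\le-h|v|$, so $|f_{\omega^*}(v)|\le C|v|e^{-h|v|/3}$. Hence $|B(t)|\le Ce^{-t/2}$ for $t\ge-S$.

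For $s\ge-S$ we can thus write $H_s[A]H_s[B]=K_1+K_2$. Here $K_1=H_s[c_0e^{-a\,\cdot}]H_s[B]$ has rank at most one, $\|K_1\|_1\le e^{CS}$ and $\|K_2\|_1\le\eps^3e^{CS}$. Therefore
\[
F_\omega(s)=\det(1-K_2)\big(1-\tr((1-K_2)^{-1}K_1)\big)=1-\tr K_1+O(\eps^2).
\]
Put $z=1+x_1v$ and $\hat s=2+as$. Then
\[
\tr K_1=\frac{c_0}{2\pi\ii}\int_V\frac{f_{\omega^*}(v)e^{-s(a+v)}}{(a+v)^2}\,dv
=\frac1{2\pi\ii}\int_{1+x_1V}e^{z^2/2-\hat sz}\,e^{\Psi(a)-\Psi(a-az)}\,\frac{dz}z .
\]
The rays contribute $O(\eps^2)$. On the segment, $|e^{z^2/2-\hat sz}|\le e^{CS-(\im z)^2/2}$, and \eqref{eq:Psi} gives
\[
e^{\Psi(a)-\Psi(a-az)}=1+\eps\big(z-z^2+\tfrac13z^3\big)+O(\eps^{4/3}h^4).
\]
In the main terms we extend the segment to a vertical line, at a cost $O(\eps^2)$. Evaluating the Gaussian integrals yields
\[
F_\omega(s)=\Phi(\hat s)-\eps\big(1-\hat s+\tfrac13(\hat s^2-1)\big)\Phi'(\hat s)+O(\eps^{5/4})\qquad(s\ge-S).
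\]
Since $\hat s=s+2+(\eps/3+O(\eps^2))s$, this is Proposition~\ref{pr:edge}(b) for $s\ge-S$. For $s\le-S$ the main terms are $O(e^{-S^2/3})=O(\eps^2)$, and we conclude by monotonicity as in case (a). \qed

\subsection{Identification of the two laws}

\begin{prop}\label{pr:id}
If $F_\omega$ is of the type of $F_2$, then $\omega=0$. If $F_\omega$ is normal, then $x_1=1$ or $y_1=1$.
\end{prop}

\begin{proof}
Since $F_2$ is not normal, it suffices to prove the following: if $\omega\ne0$ and $F_\omega$ is of one of the two types, then $F_\omega$ is normal and $\max(x_1,y_1)=1$. Let $X$ have distribution function $F_\omega$. By \eqref{eq:TWmgf},
\begin{equation}\label{eq:mgf}
\log\E e^{\theta X}=\Pi(\theta)-\gamma\log\theta+O(1)\qquad(\theta\to+\infty),
\end{equation}
where $\Pi$ is a polynomial. In the Tracy--Widom case $\deg\Pi=3$ and $\gamma=\frac32$. In the normal case $\deg\Pi=2$ and $\gamma=0$.

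In a standard model, $L-w(1,1)$ is independent of $w(1,1)$. Hence
\[
1-F_\omega(s+t)\ge e^{-t(1/x_1+1/y_1)}(1-F_\omega(s))\qquad(t\ge0)
\]
on $\Omega_0$, and by continuity whenever $x_1y_1>0$. This is incompatible with \eqref{eq:mgf}. By symmetry we may therefore assume that $y=0$ and $x_1>0$. Put $a=1/x_1$, and let $r$ be the multiplicity of $x_1$.

We compute $\E e^{\theta X}$ asymptotically. Moving $\Gamma_0$ across the pole $a$ gives
\[
A(t)=P(t)e^{-at}+O(e^{-(a+2\eta)t})\qquad(t\ge0)
\]
for some $\eta>0$ and a polynomial $P$ of degree exactly $r-1$. The function $f=f_{\omega^*}$ is entire, and $g=f'/f$ satisfies
\[
g(\theta)=\int\frac{\theta^2}{1+t\theta}\,\nu_\omega(dt),\qquad g''(\theta)=\int\frac2{(1+t\theta)^3}\,\nu_\omega(dt),
\]
where $\nu_\omega$ is supported in $[0,1]$. So for $\theta\ge1$ we have $\theta/2\le g\le\theta^2$ and $g'=O(\theta)$, and the higher derivatives of $g$ are bounded. It follows that, as $\theta\to\infty$,
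\begin{equation}\label{eq:fder}
f^{(k)}(\theta)\sim g(\theta)^kf(\theta),\qquad\theta f(\theta-\eta)=o(f(\theta)).
\end{equation}

For $\theta>0$ and real $w$ we have $|f(\theta+\ii w)|\le f(\theta)$. This is clear for the factor $e^{\kappa v^3/3}$, and
\[
\frac{|E(-x_i(\theta+\ii w))|^2}{E(-x_i\theta)^2}=\Big(1+\frac{x_i^2w^2}{(1+x_i\theta)^2}\Big)e^{-x_i^2w^2}\le1 .
\]
Replace the part of $\Gamma_0$ in $\re v<\theta$ by a vertical segment. This gives $|B(t)|\le C'\theta f(\theta)e^{-\theta t}$ for all $t\ge0$ and $\theta\ge1$. In particular the integral defining $\widehat A_{\omega^*}$ converges everywhere. Apply the bound with $\theta-\eta$ in place of $\theta$, and use \eqref{eq:tau}, \eqref{eq:lap} and \eqref{eq:fder}. We obtain
\[
I(\theta):=\int_0^\infty\tau_\omega''(t)e^{(\theta+a)t}dt=P(\partial_\theta)\widehat A_{\omega^*}(\theta)+O(\theta f(\theta-\eta))\sim c_1g(\theta)^{r-1}f(\theta),
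\]
where $c_1\ne0$ is the leading coefficient of $P$.

Two integrations by parts give $(\theta+a)\int_0^\infty\tau_\omega(s)e^{(\theta+a)s}ds=I(\theta)/(\theta+a)+O(1)$. This grows faster than any exponential in $\theta$, so the contribution of any bounded range of $s$ is negligible. By Lemma~\ref{lem:trace}, $1-F_\omega(s)=(1+o(1))\tau_\omega(s)$ as $s\to\infty$. Hence
\[
\E e^{(\theta+a)X}=(\theta+a)\int_\R(1-F_\omega(s))e^{(\theta+a)s}ds\sim I(\theta)/\theta .
\]
Comparing with \eqref{eq:mgf}, we find
\begin{multline}\label{eq:comp}
\frac{\kappa\theta^3}3+\sum_i\Big(\frac{x_i^2\theta^2}2-x_i\theta+\log(1+x_i\theta)\Big)+(r-1)\log g(\theta)\\
=\Pi(\theta+a)+(1-\gamma)\log\theta+O(1).
\end{multline}

We compare the two sides of \eqref{eq:comp} order by order. Note that $0\le\log g(\theta)\le2\log\theta$ for $\theta\ge2$. The sum has nonnegative terms, bounded by $x_i^3\theta^3/3$, and it is $o(\theta^3)$ by dominated convergence. So $\kappa/3$ is the cubic coefficient of $\Pi$, and the sum is $O(\theta^2)$. Fatou's lemma gives $\sum x_i^2<\infty$.

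Next, $\sum(x_i\theta-\log(1+x_i\theta))$ has nonnegative terms, is $o(\theta^2)$, and equals a polynomial plus $O(\log\theta)$. So it is $O(\theta)$, and Fatou's lemma gives $\sum x_i<\infty$. Then $\sum\log(1+x_i\theta)=o(\theta)$, and \eqref{eq:comp} reduces to
\[
\sum_i\log(1+x_i\theta)+(r-1)\log g(\theta)=(1-\gamma)\log\theta+O(1).
\]
Each nonzero $x_i$ contributes $\log\theta+O(1)$ to the left side. Hence $x_2=0$ and $\gamma=0$. So $F_\omega$ is normal, $\deg\Pi=2$ and $\kappa=0$. Therefore $x_1=1$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:rate}}

The upper bounds follow from Proposition~\ref{pr:edge} and $q^2\le\rho$.

Suppose that the lower bound in (a) fails. Then there are models whose points $\omega_k$ converge to some $\omega$, and constants $p_k>0$ and $p_k'$, such that
\[
\sup_s|F_{\omega_k}(s)-F_2(p_ks+p_k')|=o(\rho_k).
\]
By the convergence of types theorem, $F_\omega$ is of the type of $F_2$. So $\omega=0$ by Proposition~\ref{pr:id}, and hence $\rho_k\to0$ and $(p_k,p_k')\to(1,0)$. Along a subsequence, $q_k^2/\rho_k\to\chi\in[0,1]$. Proposition~\ref{pr:edge}(a) gives, for every $s$,
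\[
\frac{F_2(p_ks+p_k')-F_2(s)}{\rho_k}\to\Big(\frac\chi4-\frac15\Big)s^2F_2'(s)+\Big(\frac\chi8-\frac15\Big)F_2''(s).
\]
Evaluating at two points where $F_2'>0$ shows that $(p_k-1)/\rho_k$ and $p_k'/\rho_k$ converge. So the right side is an affine function of $s$ times $F_2'(s)$. Since $\frac\chi8-\frac15\le-\frac3{40}$, it follows that $F_2'$ is the exponential of a polynomial of degree at most three. A probability density of this form is normal, which contradicts \eqref{eq:TW}.

Suppose that the lower bound in (b) fails. The same argument, with $\Phi(s+2)$ and $\eps_k$ in place of $F_2(s)$ and $\rho_k$, shows that $s^2\Phi'(s+2)$ is an affine function times $\Phi'(s+2)$. This is false. \qed

\section{Appendix. Fredholm determinants and the $\TW$ distribution}

For trace class operators $K,K'$ and Hilbert--Schmidt operators $H,H'$ we have \cite{Si}
\begin{equation}\label{eq:det}
\begin{gathered}
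\|HH'\|_1\le\|H\|_2\|H'\|_2,\qquad\det(1-HH')=\det(1-H'H),\qquad|\det(1-K)|\le e^{\|K\|_1},\\
|\det(1-K)-\det(1-K')|\le\|K-K'\|_1\,e^{1+\|K\|_1+\|K'\|_1}.
\end{gathered}
\end{equation}
The convergence of types theorem states that two nondegenerate limits of the same sequence of random variables, under different centerings and positive scalings, are of the same type. Moreover, the affine maps relating the two normalizations converge to the one relating the limits.

The Airy function and its derivatives decay faster than exponentially at $+\infty$, and
\begin{equation}\label{eq:airy}
\mathrm{Ai}^{(k)}(t)=O(|t|^{k/2-1/4})\qquad(t\to-\infty).
\end{equation}
By \cite{TW,HM}, $F_2(s)=\exp(-\int_s^\infty(t-s)u(t)^2dt)$, where $u(t)\sim\mathrm{Ai}(t)$ at $+\infty$ and $u(t)^2\sim|t|/2$ at $-\infty$. Hence $F_2'$ and $F_2''$ decay faster than exponentially at $+\infty$, and
\begin{equation}\label{eq:TW}
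F_2,\,F_2',\,F_2''=O(e^{-|s|^3/13})\quad(s\to-\infty),\qquad
1-F_2(s)\sim\frac{e^{-\frac43s^{3/2}}}{16\pi s^{3/2}}\quad(s\to+\infty).
\end{equation}
Laplace's method, applied to $\theta\int(1-F_2(s))e^{\theta s}ds$ at $s=\theta^2/4$, then gives
\begin{equation}\label{eq:TWmgf}
\log\E e^{\theta\,\TW}=\frac{\theta^3}{12}-\frac32\log\theta+O(1)\qquad(\theta\to+\infty).
\end{equation}

\end{document}
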